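\documentclass{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Optimal vanishing viscosity rates]{Optimal convergence rates for the vanishing viscosity approximation of convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the optimal sup-norm rate of the vanishing viscosity approximation for Hamilton-Jacobi equations whose Hamiltonian is convex of power type $\gamma>2$, such as $|p|^\gamma$. For Lipschitz terminal data and sources with Laplacian bounded above, the rate is $\mathcal O(\eps^{\gamma/(2(\gamma-1))})$. It is attained by fixed data of class $C^{2,\alpha}$, and among convex Hamiltonians it characterizes those of power type $\gamma$. We also find the optimal exponent for rougher sources, and the optimal constant in the $\eps|\log\eps|$ rate of the uniformly convex case. The proofs rest on Gaussian averages of the minimal action and require no smoothness of the Hamiltonian.
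\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the speed at which the periodic solution of
\begin{equation}\label{visc}
\begin{cases}
-\partial_t u_\eps-\eps\Delta u_\eps+H(Du_\eps)=f(x,t)&\text{ in }Q_T:=\T^n\times(0,T),\\
u_\eps(x,T)=u_T(x)&\text{ in }\T^n
\end{cases}
\end{equation}
approaches, as $\eps\to0$, the viscosity solution of
\begin{equation}\label{inv}
\begin{cases}
-\partial_t u+H(Du)=f(x,t)&\text{ in }Q_T,\\
u(x,T)=u_T(x)&\text{ in }\T^n.
\end{cases}
\end{equation}
Throughout, $H:\R^n\to\R$ is convex, $u_T$ is Lipschitz, and $f$ is continuous on $\overline Q_T$ and Lipschitz in $x$. We fix $R>0$ with $R\ge\|Du_T\|_\infty+T\|Df\|_\infty$, so that $|Du_\eps|,|Du|\le R$.\\

The classical estimate $\|u_\eps-u\|_\infty\le C\sqrt\eps$ needs no convexity \cite{Fle64,CL84,Eva10} and is sharp in that generality \cite{QSTY}; see \cite{CeG} for H\"older data. For convex $H$ and semiconcave data one has $u_\eps-u\le C\eps$ \cite{Lio82,CGM}, so the difficulty lies in the bound from below. When $H$ is $C^2$ and \textit{uniformly convex}, Cirant and Goffi \cite{CG} and, independently, Chaintron and Daudin \cite{CDa,CDb} obtained the optimal order $\eps|\log\eps|$. This order has since been reached for equations with degenerate diffusion \cite{Qi} and in the homogenization of quadratic equations \cite{LTY}; see also \cite{LWZ}.

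Much less is known when the convexity degenerates. The best result we are aware of is \cite[Theorem 5.1]{CG}. It assumes that $H\in C^2$ satisfies $D^2H(p)\ge\theta|p|^{\gamma-2}\mathbb I_n$ with $\gamma>2$, and that $\Delta u_T$ and $\Delta f$ are bounded above. It gives the rate $\eps^\beta$ for each $\beta<\frac{\gamma-1}{2\gamma-3}$. For $H(p)=\frac14|p|^4$ this means $\beta<3/5$, whereas the numerical experiments of \cite{QSTY} point to $2/3$. In \cite[Remark 5.2]{CG} it is asked whether $\frac{\gamma}{2(\gamma-1)}$ is the optimal exponent, and whether the answer depends on the regularity of $f$.\\

We answer both questions affirmatively. Set $\D(p,z)=\frac12\big(H(p+z)+H(p-z)\big)-H(p)$. We say that $H$ is convex of power type $\gamma\ge2$ if, for some $\theta>0$,
\begin{equation}\label{C}\tag{$C_\gamma$}
\D(p,z)\ge\theta|z|^\gamma\qquad\text{whenever }|p\pm z|\le R,
\end{equation}
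and we write $q=\frac{\gamma}{\gamma-1}$. This condition is weaker than the one in \cite{CG} (Remark \ref{weaker}). Our main estimate, Theorem \ref{power}, states that if \eqref{C} holds with $\gamma>2$ and $\Delta f$ is bounded above, then
\begin{equation}\label{r1}
\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps^{\frac{\gamma}{2(\gamma-1)}}.
\end{equation}
There is no logarithmic loss, and $u_T$ need not be semiconcave. For $H(p)=|p|^\gamma/\gamma$ the exponent is attained by a fixed pair $f\in C^\infty$, $u_T\in C^{2,\alpha}$, with $u_T\in C^\infty$ when $\gamma$ is an even integer (Theorem \ref{smooth}). The bound \eqref{r1} persists for sources of class $C^s$ with $s\ge q$. For $s<q$ and any $\gamma\ge2$ it is replaced by
\begin{equation}\label{r2}
\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps^{\frac{qs}{q+s}},
\end{equation}
which is again optimal (Proposition \ref{rough}). Thus a Lipschitz source gives the exponent $2/3$ for a uniformly convex Hamiltonian and $4/7$ for the quartic one.

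In the uniformly convex case $\gamma=2$, with $\Delta f$ bounded above, Theorem \ref{logthm} gives
\begin{equation}\label{r3}
\|u_\eps-u\|_{L^\infty(Q_T)}\le\Lambda\,\eps|\log\eps|+C\eps,
\end{equation}
where $\Lambda$ is the supremum of the Laplacian of the Lagrangian \eqref{L}. Unlike \cite[Theorem 4.1]{CG}, this holds up to the final time and involves no upper bound on $D^2H$. The constant $\Lambda$ is optimal for every such $H$. For $H(p)=|p|^2/2$ it equals $n$, while the bounds stated in \cite{CDb} place it between $n-1$ and $2n$ in our normalization.\\

In the second part of the paper we show that the hypotheses on $H$ are also necessary. Let
\[
\mathcal E(\eps)=\sup\big\{\|u_\eps-u\|_{L^\infty(Q_T)}:\ f=0,\ \|Du_T\|_\infty\le R\big\}.
\]
For an \textit{arbitrary} convex $H$ we prove in Theorem \ref{converse} and Corollary \ref{classif} that
\begin{equation}\label{r4}
\begin{aligned}
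&\mathcal E(\eps)=o(\sqrt\eps)&&\iff\quad H\text{ is strictly convex on }\overline B_R,\\
&\mathcal E(\eps)=\mathcal O\big(\eps^{\frac{\gamma}{2(\gamma-1)}}\big)&&\iff\quad \eqref{C}\text{ holds}\qquad(\gamma>2),\\
&\mathcal E(\eps)=\mathcal O(\eps|\log\eps|)&&\iff\quad (C_2)\text{ holds},
\end{aligned}
\end{equation}
and that $\mathcal E(\eps)$ is never $o(\eps|\log\eps|)$. For a completely general modulus of convexity our bounds determine $\mathcal E(\eps)$ up to a factor $\log|\log\eps|$, which we do not remove (Remark \ref{gap}). Finally, we show that the source is essential in the smooth example: if $f=0$ and $u_T\in C^{1,1}$, the rate is $\mathcal O(\eps|\log\eps|)$ for every convex $H\in C^{1,1}_{\rm loc}$, strictly convex or not (Theorem \ref{nosource}).

The proofs in \cite{CG,CDb} estimate second derivatives against the solution of an adjoint Fokker-Planck equation. We construct barriers instead, in the way outlined below.

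\section{Preliminaries and method of proof}

Fix a point $(x,\tau)$, and let $A(y,t)$ be the least action needed to travel from $(x,\tau)$ to $(y,t)$. The function $u(x,\tau)-A$ is a subsolution of \eqref{inv} which lies below $u_T$ at time $T$ and agrees with $u$ at $(x,\tau)$. Its advantage over $u$ is that its second differences are bounded from \textit{below}, because $A$ inherits the smoothness of the Lagrangian. Under \eqref{C}, and for $f=0$, the second differences of $A(\cdot,t)$ at scale $r$ are at most $Cr^q(t-\tau)^{1-q}$. Averaging $A$ at the scale $r=\sqrt{\eps(t-\tau)}$ therefore produces a subsolution of \eqref{visc} up to an error of size
\[
\eps\, r^{q-2}(t-\tau)^{1-q}=\Big(\frac{\eps}{t-\tau}\Big)^{q/2}.
\]
This is integrable in time exactly when $q<2$, which explains both \eqref{r1} and the logarithm in \eqref{r3}. The opposite inequality is obtained by averaging $u_\eps$ against Gaussians that follow a nearly optimal curve.

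Several ingredients are classical. Semiconcavity of the action is proved by perturbing curves as in \cite{CS}, and its use to produce semiconvex subsolutions is familiar from weak KAM theory, see e.g.\ \cite{Ber}. Averaging subsolutions of convex equations is a standard device in error estimates \cite{Lio82,Kry}. The velocity appearing in Lemma \ref{above} is Nelson's drift \cite{Nel} for a Gaussian flow, and Lemma \ref{mod}(ii) is a version of Lindenstrauss' duality formula \cite{Lin}.\\

We shall use the following standard facts \cite{CIL,LSU,Lio82}. Both problems obey the comparison principle. It yields the gradient bound $R$ and the stability of solutions under uniform perturbations of $u_T$ and $f$, and $u_\eps\to u$ uniformly. If $u_T$ and $f$ are smooth, then $u_\eps\in C^{2,1}(\overline Q_T)$, since $H$ is locally Lipschitz. Functions on $\T^n$ are identified with $\mathbb Z^n$-periodic functions on $\R^n$.

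Let $Z$ be a standard Gaussian vector in $\R^n$. For a Lipschitz function $F:\R^n\to\R$ put
\[
\omega_F(r)=\sup_{y\in\R^n}\ \sup_{|a|\le r}\ \big\{\E F(y+aZ)-F(y)\big\},
\]
and let $\omega_f=\sup_t\omega_{f(\cdot,t)}$. This is a one-sided modulus. One always has $\omega_F(r)\le\sqrt n\|DF\|_\infty r$. Moreover $\omega_F(r)\le Kr^2/2$ if $\Delta F\le K$ in the sense of distributions, and $\omega_F(r)\le Cr^s$ if $F\in C^s:=C^{1,s-1}$, $1<s\le2$.

Only the values of $H$ on $\overline B_R$ matter, so we work with the truncated Lagrangian
\begin{equation}\label{L}
L(v)=\max_{|p|\le R}\{-p\cdot v-H(p)\}.
\end{equation}
We set $\Lambda=\|\Delta L\|_{L^\infty(\R^n)}$, with $\Lambda=+\infty$ if the measure $\Delta L$ is not a bounded function, and
\[
\Omega_v(a)=\E L(v+aZ)-L(v),\qquad \varrho(r)=\max\big\{r|z|-\D(p,z):\ |p\pm z|\le R\big\}.
\]
Each $\Omega_v$ is convex and even, with $\Omega_v(0)=0$. Let $C_H=\max_{\overline B_R}|H|$, and let $\Gamma>0$ bound the subgradients of $H$ at points of $\overline B_R$.

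\begin{lemma}\label{mod}
\begin{enumerate}
\item[(i)] $L$ is convex and $R$-Lipschitz, $\big|L(v)-R|v|\big|\le C_H$, and $H(p)=\sup_v\{-p\cdot v-L(v)\}$ for $|p|\le R$.
\item[(ii)] Let $\delta L(v,w)=\frac12(L(v+w)+L(v-w))-L(v)$. Then $\varrho(r)=\max\{\delta L(v,w):v\in\R^n,\ |w|\le r\}$. Moreover $\varrho(\lambda r)\le(1+\lambda)^2\varrho(r)$ for $\lambda>0$, $\varrho(r)\le Rr$, and $\varrho(r)\ge cr^2$ for $r\le1$ and some $c>0$.
\item[(iii)] $\omega_L(r)\le2(n+1)\varrho(r)$. For each $r>0$ there is $v$ with $|v|\le\Gamma$ and $\Omega_v(r)\ge\varrho(r)/4$.
\item[(iv)] \eqref{C} implies $\varrho(r)\le\theta^{1-q}r^q$. Conversely, if $\varrho(r)=\mathcal O(r^q)$ as $r\to0$, then \eqref{C} holds for some $\theta>0$. Condition $(C_2)$ is equivalent to $\Lambda<\infty$, and $H$ is strictly convex on $\overline B_R$ if and only if $\varrho(r)=o(r)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
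(i) is immediate from \eqref{L} and the Fenchel-Moreau theorem.

(ii) For $|p\pm z|\le R$, using $p-z$ and $p+z$ as competitors in \eqref{L} gives
\[
\tfrac12\big(L(v+w)+L(v-w)\big)\ge -p\cdot v-H(p)+z\cdot w-\D(p,z),
\]
with equality for a suitable pair $(p,z)$. Hence $\delta L(v,w)\le\varrho(|w|)$. Conversely, let $(p,z)$ attain $\varrho(r)$. Choose $|w|=r$ with $z\cdot w=r|z|$, and $-v\in\partial H(p)$. Then $|v|\le\Gamma$ and $L(v)=-p\cdot v-H(p)$, so $\delta L(v,w)=\varrho(r)$.

For an integer $k\ge1$ we have $\delta L(v,kw)=\sum_{|j|<k}(k-|j|)\,\delta L(v+jw,w)$. Thus $\varrho(kr)\le k^2\varrho(r)$, and the bound for $\varrho(\lambda r)$ follows. Clearly $\varrho(r)\le Rr$. Since $\varrho(r_1)\ge Rr_1-2C_H>0$ for large $r_1$, the choice $\lambda=r_1/r$ gives $\varrho(r)\ge cr^2$.

(iii) For $|a|\le r$, symmetry gives $\Omega_v(a)=\E\,\delta L(v,aZ)\le\E(1+|Z|)^2\varrho(r)\le2(n+1)\varrho(r)$. Now take $v$ and $w=re$ as in (ii). The function $\delta L(v,\cdot)$ is convex, even and zero at the origin. By Jensen's inequality conditionally on $Z\cdot e$,
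\[
\Omega_v(r)\ge\E\,\delta L\big(v,(Z\cdot e)w\big)\ge\mathbb P(|Z\cdot e|\ge1)\,\varrho(r)\ge\varrho(r)/4 .
\]

(iv) The quantity $r|z|-\theta|z|^\gamma$ is positive only for $|z|<(r/\theta)^{q-1}$, which gives the first claim. If $\varrho(r)\le Cr^q$ for small $r$, the same holds for all $r$ with a larger $C$, because $\varrho(r)\le Rr$. Then $\D(p,z)\ge\sup_r(r|z|-Cr^q)=\theta|z|^\gamma$ for some $\theta>0$.

If $\varrho(r)\le Cr^2$, then $L\in C^{1,1}$ by (ii). If $\Lambda<\infty$, then $\varrho(r)\le4\omega_L(r)\le2\Lambda r^2$ by (iii). Finally, if $\D(p,z)=0$ for some $z\ne0$, then $\varrho(r)\ge r|z|$. Otherwise, the maximizers in $\varrho(r)$ satisfy $\D(p,z)\le Rr$, so that $z\to0$ as $r\to0$ by compactness, and $\varrho(r)\le r|z|=o(r)$.
\end{proof}

\begin{rem}\label{weaker}
Suppose that $H\in C^2$ and $D^2H(p)\ge\theta_0|p|^{\gamma-2}\mathbb I_n$. For $z\neq0$ we have $|p+\lambda z|\ge|\lambda-\lambda_0||z|$ with $\lambda_0=-p\cdot z/|z|^2$. Hence
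\[
\D(p,z)=\frac12\int_{-1}^1(1-|\lambda|)\,D^2H(p+\lambda z)z\cdot z\dd\lambda\ge c_\gamma\theta_0|z|^\gamma ,
\]
and \eqref{C} holds with $\theta$ independent of $R$. Condition \eqref{C} also covers $\sum_i|p_i|^\gamma$, which violates the hypothesis of \cite{CG} when $n\ge2$. If $H-\theta_0|p|^2/2$ is convex, then $\varrho(r)\le r^2/(2\theta_0)$, and so $\Lambda\le n/\theta_0$.
\end{rem}

\section{Rate of convergence for convex Hamiltonians and Lipschitz data}

We begin with an estimate that holds for every convex Hamiltonian. The free parameter $\sigma$ balances the regularity of $L$ against that of $f$.

\begin{thm}\label{general}
For all $\eps,\sigma>0$ and $(x,\tau)\in\T^n\times[0,T)$,
\[
|u_\eps(x,\tau)-u(x,\tau)|\le4\int_0^{T-\tau}\bigg[\omega_L\bigg(\sqrt{\frac{2\eps}{\min\{t,\sigma\}}}\bigg)+\omega_f\big(\sqrt{2\eps\sigma}\big)\bigg]\dd t .
\]
\end{thm}

We compare $u_\eps$ with the value function
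\begin{equation}\label{V}
V(x,\tau)=\inf\Big\{\int_\tau^T\big[L(\dot\xi)+f(\xi,t)\big]\dd t+u_T(\xi(T)):\ \xi\text{ Lipschitz},\ \xi(\tau)=x\Big\};
\end{equation}
the identity $V=u$ will come out of the proof. Mollifying the data does not increase their Lipschitz constants or $\omega_f$, and changes $u_\eps$ and $V$ by a uniformly small amount. In the proofs of Lemmas \ref{above} and \ref{below} we may therefore assume that $u_\eps$ is a classical solution. We write $P_hF(y)=\E F(y+\sqrt{2h}Z)$ for the heat semigroup.

\begin{lemma}\label{above}
Let $h$ be Lipschitz on $[\tau,T]$ and positive in $(\tau,T)$, with $h(\tau)=0$. Put $a=(h'-\eps)/\sqrt{2h}$. For every Lipschitz curve $\xi$ with $\xi(\tau)=x$,
\begin{equation}\label{gauss}
u_\eps(x,\tau)\le\int_\tau^T\E\big[L(\dot\xi+aZ)+f(\xi+\sqrt{2h}Z,t)\big]\dd t+P_{h(T)}u_T(\xi(T)).
\end{equation}
Consequently
\begin{equation}\label{up}
u_\eps(x,\tau)-V(x,\tau)\le\int_\tau^T\big[\omega_L(|a|)+\omega_f(\sqrt{2h})\big]\dd t+\omega_{u_T}\big(\sqrt{2h(T)}\big).
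\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\xi+\sqrt{2h}Z$. The function $\Phi(t)=\E u_\eps(Y,t)=P_{h(t)}u_\eps(\cdot,t)(\xi(t))$ is Lipschitz. Gaussian integration by parts gives $\E\Delta u_\eps(Y,t)=\E[Z\cdot Du_\eps(Y,t)]/\sqrt{2h}$. Using \eqref{visc}, and evaluating all functions at $(Y,t)$, we find for a.e.\ $t$
\begin{align*}
\Phi'&=\E\big[\partial_tu_\eps+\dot\xi\cdot Du_\eps+h'\Delta u_\eps\big]\\
&=\E\big[H(Du_\eps)+(\dot\xi+aZ)\cdot Du_\eps-f\big]\ge-\E\big[L(\dot\xi+aZ)+f\big].
\end{align*}
The last step uses $|Du_\eps|\le R$. Integration in time gives \eqref{gauss}, and the infimum over $\xi$ gives \eqref{up}.
\end{proof}

For the bound from below we fix $(x,\tau)$ and define, for $\tau<t\le T$, the periodic function
\[
A(y,t)=\inf\Big\{\int_\tau^t\big[L(\dot\xi)+f(\xi,t')\big]\dd t':\ \xi\text{ Lipschitz},\ \xi(\tau)\in x+\mathbb Z^n,\ \xi(t)=y\Big\}.
\]
By definition, $V(x,\tau)\le A(y,T)+u_T(y)$ for all $y$. Let $C_0=C_H+\|f\|_\infty$.

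\begin{lemma}\label{action}
The function $A$ is Lipschitz, with $|DA|\le R$ and $A(y,t)\le R|y-x|+C_0(t-\tau)$. It satisfies $\partial_tA+H(-DA)\le f$ almost everywhere, and
\begin{equation}\label{omA}
\omega_{A(\cdot,t)}(r)\le\kappa\big[\omega_L(r/\kappa)+\omega_f(r)\big]\qquad\text{for }0<\kappa\le t-\tau .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $A$ follows by using a segment. Let $\xi$ be admissible for $A(y,t)$, with cost $J$, and let $\lambda(t')=(1-(t-t')/\kappa)^+$. The curve $\xi+\lambda z$ is admissible for $A(y+z,t)$, so
\[
A(y+z,t)\le J+\int_{t-\kappa}^t\big[L(\dot\xi+z/\kappa)-L(\dot\xi)+f(\xi+\lambda z,t')-f(\xi,t')\big]\dd t'.
\]
Taking $z=aZ$ with $|a|\le r$, then expectations, and then the infimum over $\xi$, we obtain \eqref{omA}. Letting instead $\kappa\to0$ with $z$ fixed, we obtain $|DA|\le R$.

Prolonging a curve by a segment shows that, for $v\in\R^n$ and small $\eta>0$,
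\begin{equation}\label{dpp}
A(y+\eta v,t+\eta)\le A(y,t)+\eta L(v)+\int_0^\eta f(y+t'v,t+t')\dd t'.
\end{equation}
In particular $A(y,t+\eta)\le A(y,t)+C_0\eta$. In the other direction, by Lemma \ref{mod}(i), a curve $\xi$ admissible for $A(y,t+\eta)$ costs at least
\[
A(\xi(t),t)+R|y-\xi(t)|-C_0\eta\ge A(y,t)-C_0\eta .
\]
Hence $A$ is Lipschitz. At a point of differentiability, \eqref{dpp} gives $\partial_tA+v\cdot DA-L(v)\le f$ for all $v$. We conclude by taking the supremum over $v$ and using Lemma \ref{mod}(i).
\end{proof}

\begin{lemma}\label{below}
Let $h$ be Lipschitz on $[\tau,T]$ and positive in $(\tau,T)$, with $h'\ge-\eps$. Let $\kappa$ be continuous, with $0<\kappa(t)\le t-\tau$ in $(\tau,T)$. Then
\[
V(x,\tau)-u_\eps(x,\tau)\le R\sqrt{2n}\Big(\sqrt{h(\tau)}+\sqrt{h(T)}\Big)+\int_\tau^Te(t)\dd t,
\]
where
\[
e=\omega_f(\sqrt{2h})+\frac{(\eps+(h')^+)\,\kappa}{h}\Big[\omega_L\big(\sqrt{2h}/\kappa\big)+\omega_f(\sqrt{2h})\Big].
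\]
\end{lemma}

\begin{proof}
\textit{Step 1 (The barrier).} The operator $M_h=\int_0^1P_{\lambda h}\dd\lambda$ is the convolution with a probability density, and
\[
\Delta M_hF=\frac{P_hF-F}{h},\qquad \partial_hM_hF=\frac{P_hF-M_hF}{h}.
\]
Each of the three functions
\[
P_hF-F,\qquad M_hF-F,\qquad P_hF-M_hF=\int_0^1P_{\lambda h}\big(P_{(1-\lambda)h}F-F\big)\dd\lambda
\]
is bounded above by $\omega_F(\sqrt{2h})$. We define
\[
\phi(\cdot,t)=V(x,\tau)-M_{h(t)}A(\cdot,t).
\]
On compact subintervals of $(\tau,T)$ the function $\phi$ is Lipschitz, $\Delta\phi$ is bounded, and $|D\phi|\le R$. By Jensen's inequality, $H(D\phi)\le M_h[H(-DA)]$. Lemma \ref{action} then gives, almost everywhere,
\[
-\partial_t\phi-\eps\Delta\phi+H(D\phi)\le M_hf+\frac{N}{h},\qquad N=h'(P_hA-M_hA)+\eps(P_hA-A).
\]
Where $h'\ge0$ we have $N\le(\eps+h')\,\omega_{A(\cdot,t)}(\sqrt{2h})$. Where $-\eps\le h'<0$ we regroup the terms:
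\[
N=(\eps+h')(P_hA-A)+|h'|(M_hA-A)\le\eps\,\omega_{A(\cdot,t)}(\sqrt{2h}).
\]
This is what allows the averaging scale to shrink back to zero at time $T$. By \eqref{omA}, we conclude that
\[
-\partial_t\phi-\eps\Delta\phi+H(D\phi)\le f+e(t)\qquad\text{a.e.}
\]

\textit{Step 2 (Comparison).} Let $\tau<t_1<t_2<T$ and $w=\phi-u_\eps$. Since $H$ is Lipschitz on $\overline B_R$, we have $-\partial_tw-\eps\Delta w\le C|Dw|+e(t)$ a.e. Testing with $W=\big(w-\max w(\cdot,t_2)-\int_t^{t_2}e\big)^+$ gives
\[
-\frac12\frac{\rm d}{{\rm d}t}\int_{\T^n}W^2+\eps\int_{\T^n}|DW|^2\le C\int_{\T^n}W|DW| .
\]
Thus $W\equiv0$ on $[t_1,t_2]$ by the inequalities of Young and Gr\"onwall. In particular
\[
w(x,t_1)\le\max w(\cdot,t_2)+\int_\tau^Te\dd t .
\]
As $t_2\to T$, the function $\phi(\cdot,t_2)$ converges uniformly to
\[
V(x,\tau)-M_{h(T)}A(\cdot,T)\le M_{h(T)}u_T\le u_T+R\sqrt{2nh(T)} .
\]
On the other hand, $\phi(x,t_1)\ge V(x,\tau)-R\sqrt{2nh(t_1)}-C_0(t_1-\tau)$ by Lemma \ref{action}. Letting $t_1\to\tau$ completes the proof.
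\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\kappa(t)=\min\{t-\tau,T-t,\sigma\}$ and $h=\eps\kappa$. Then $h(\tau)=h(T)=0$ and $|h'|\le\eps$, so that
\[
|a|\le\sqrt{2\eps/\kappa}=\sqrt{2h}/\kappa,\qquad (\eps+(h')^+)\,\kappa/h\le2 .
\]
Lemmas \ref{above} and \ref{below} give
\[
|u_\eps-V|(x,\tau)\le\int_\tau^T\Big[2\,\omega_L\big(\sqrt{2\eps/\kappa}\big)+3\,\omega_f\big(\sqrt{2\eps\sigma}\big)\Big]\dd t .
\]
As $\kappa$ is symmetric about the midpoint of $[\tau,T]$, this is at most the right-hand side in the statement. That quantity is $\mathcal O(\sqrt\eps)$, because $L$ and $f$ are Lipschitz. Hence $V=\lim_{\eps\to0}u_\eps=u$.
\end{proof}

From now on we use \eqref{V} as a formula for $u$. The choice $h=\eps(t-\tau)$ in \eqref{up} recovers the known bound
\begin{equation}\label{known}
u_\eps-u\le C\eps\qquad\text{if $\Delta u_T$ and $\Delta f$ are bounded above.}
\end{equation}

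\section{Rates of convergence for superquadratic and uniformly convex Hamiltonians}

We now insert the convexity of $H$ into the previous estimates. In this section $0<\eps\le1/2$.

\begin{thm}\label{power}
Assume \eqref{C} with $\gamma\ge2$, and $\omega_f(r)\le Kr^s$ for all $r>0$ and some $s\in(0,2]$.
\begin{enumerate}
\item[(i)] If $\gamma>2$ and $s\ge q$, in particular if $\gamma>2$ and $\Delta f$ is bounded above, then
\[
\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps^{q/2}=C\eps^{\frac{\gamma}{2(\gamma-1)}}.
\]
\item[(ii)] If $s<q$, then $\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps^{\frac{qs}{q+s}}$.
\end{enumerate}
The constant $C$ depends only on $n,T,\gamma,\theta,s,K$ and, when $\gamma=2$, on $R$.
\end{thm}

\begin{proof}
By Lemma \ref{mod}, $\omega_L(r)\le2(n+1)\theta^{1-q}r^q$. Suppose first that $\gamma>2$, so that $t^{-q/2}$ is integrable at $0$. For $\sigma\le T$, Theorem \ref{general} gives
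\begin{equation}\label{balance}
\|u_\eps-u\|_{L^\infty(Q_T)}\le C\big[(\eps/\sigma)^{q/2}+(\eps\sigma)^{s/2}\big].
\end{equation}
We choose $\sigma=T$ in case (i), and $\sigma=T\eps^{\frac{q-s}{q+s}}$ in case (ii).

If $\gamma=2$, we also use $\omega_L(r)\le\sqrt nRr$. The times $t<\sigma$ then add to \eqref{balance} at most
\[
C\int_0^T\min\big\{\eps/t,\sqrt{\eps/t}\big\}\dd t\le C\eps|\log\eps| ,
\]
which is dominated by $\eps^{2s/(2+s)}$ because $s<2$.
\end{proof}

\begin{thm}\label{logthm}
Assume $(C_2)$ and $\Delta f\le K$. Then
\[
\|u_\eps-u\|_{L^\infty(Q_T)}\le\Lambda\,\eps|\log\eps|+C\eps,
\]
where $C$ depends only on $n,T,R,K$ and an upper bound for $\Lambda$.
\end{thm}

\begin{proof}
We have $\omega_L(r)\le\min\{\Lambda r^2/2,\sqrt nRr\}$ and $\omega_f(r)\le Kr^2/2$. In \eqref{up} take $h=\eps(t-\tau)(T-t)/(T-\tau)$. Then
\[
a^2=\frac{2\eps(t-\tau)}{(T-\tau)(T-t)}\le\frac{2\eps}{T-t},
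\]
and therefore
\[
(u_\eps-u)(x,\tau)\le\int_0^T\min\Big\{\frac{\Lambda\eps}{t},R\sqrt{\frac{2n\eps}{t}}\Big\}\dd t+C\eps .
\]
In Lemma \ref{below} take $h\equiv\eps^2$ and $\kappa=t-\tau$. This gives
\[
(u-u_\eps)(x,\tau)\le\int_0^T\min\Big\{\frac{\Lambda\eps}{t},R\sqrt{2n}\Big\}\dd t+C\eps .
\]
Splitting both integrals at $t=\eps$ yields the claim.
\end{proof}

\begin{rem}[Continuous data]\label{cont}
Let $\gamma>2$, and suppose that \eqref{C} holds with $\theta$ independent of $R$, as it does for $|p|^\gamma$. Then the constant in Theorem \ref{power} does not involve the Lipschitz norms of the data. By mollification, the theorem holds for every continuous $u_T$ and every continuous $f$ with $\omega_f(r)\le Kr^s$. This includes H\"older sources of any exponent $s\in(0,1)$. For $f=0$, Theorem \ref{general} gives
\[
|u_\eps-u|(x,\tau)\le C(n,\gamma,\theta)\,\eps^{q/2}(T-\tau)^{1-q/2},
\]
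whatever the terminal datum.
\end{rem}

\section{Optimality of the rates for arbitrary convex Hamiltonians}

In this section $f=0$, and $H$ is any convex function. We show that a single semiconcave datum detects the modulus $\varrho$ at all small scales. As in the example of \cite{CDb}, a continuum of optimal curves issues from one point.

\begin{thm}\label{converse}
\begin{enumerate}
\item[(i)] There exist a semiconcave $u_T$ with $\|Du_T\|_\infty\le R$, a time $\tau\in[0,T)$ and constants $c,\eps_0>0$ such that
\[
(u-u_\eps)(0,\tau)\ge c\,\eps\,\frac{\varrho(r)}{r^2}\log\Big(1+\frac{r^2}{\eps}\Big)\qquad\text{whenever }\eps<\eps_0,\quad\sqrt\eps\le r\le\frac1{|\log\eps|}.
\]
\item[(ii)] $\displaystyle\lim_{\eps\to0}\frac{\mathcal E(\eps)}{\eps|\log\eps|}=\Lambda\in(0,+\infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1 (The datum).} Fix $S\in(0,T]$ with $SC_H\le R/16$. Put $\tau=T-S$ and $G(y)=SL(y/S)$, so that $\big|G(y)-R|y|\big|\le R/16$. Let $\Psi$ be smooth and convex, with $\Psi(\lambda)=-\lambda$ for $\lambda\le5R/16$ and $\Psi$ constant for $\lambda\ge3R/8$. Then $-1\le\Psi'\le0$ and $\Psi(\lambda)\ge\max\{-\lambda,-3R/8\}$.

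The function $\Psi(G)$ is constant for $|y|\ge7/16$. We let $u_T$ be the periodic extension of its restriction to $[-\frac12,\frac12]^n$. It is $R$-Lipschitz, and $D^2u_T\le R^2\max\Psi''\,\mathbb I_n$ because $G$ is convex. Since $G\ge3R/8$ outside the cube,
\[
u_T+G\ge0\quad\text{in }\R^n,\qquad u_T+G=0\quad\text{in }\overline B_{1/4}.
\]
By Jensen's inequality, $\int_\tau^TL(\dot\xi)\dd t\ge G(\xi(T))$ for every curve with $\xi(\tau)=0$. Hence $u(0,\tau)\ge0$.

\medskip
\textit{Step 2 (A spreading Gaussian).} Let $|v|\le1/(8S)$ and $\sqrt\eps\le r\le1/|\log\eps|$. We apply \eqref{gauss} with $\xi(\tau+t)=tv$ and $h(\tau+t)=\eps t+r^2t^2/2$, for $0\le t\le S$. Then $a=r^2t/\sqrt{r^2t^2+2\eps t}\in[0,r]$, and
\begin{equation}\label{logint}
\int_0^S(r^2-a^2)\dd t=\int_0^S\frac{2\eps r^2}{r^2t+2\eps}\dd t=2\eps\log\Big(1+\frac{Sr^2}{2\eps}\Big).
\end{equation}
The final width $\ell=\sqrt{2h(T)}$ satisfies $rS\le\ell\le C/|\log\eps|$. The function $u_T+G$ is $2R$-Lipschitz and vanishes on $B_{1/8}(Sv)$. Thus, for small $\eps$,
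\[
\E(u_T+G)(Sv+\ell Z)\le2R\ell\,\E\big[|Z|\mathbf 1_{\{\ell|Z|\ge1/8\}}\big]\le\eps^2 .
\]
Moreover $\E G(Sv+\ell Z)=S[L(v)+\Omega_v(\ell/S)]\ge S[L(v)+\Omega_v(r)]$. Inserting these bounds in \eqref{gauss}, we get
\begin{equation}\label{key}
(u-u_\eps)(0,\tau)\ge\int_0^S\big[\Omega_v(r)-\Omega_v(a)\big]\dd t-\eps^2 .
\end{equation}

\medskip
\textit{Step 3 (Proof of (i)).} Choose $S$ so that also $S\Gamma\le1/8$, and let $v$ be given by Lemma \ref{mod}(iii). The datum does not depend on $v$. By convexity of $\Omega_v$,
\[
\Omega_v(r)-\Omega_v(a)\ge\Big(1-\frac ar\Big)\Omega_v(r)\ge\frac{r^2-a^2}{8r^2}\,\varrho(r).
\]
Now (i) follows from \eqref{logint} and \eqref{key}. The term $\eps^2$ is absorbed because $\varrho(r)\ge cr^2$.

\medskip
\textit{Step 4 (Proof of (ii)).} Take $r=1/|\log\eps|$, so that $\log(r^2/\eps)\sim|\log\eps|$. By Lemma \ref{mod}(ii),
\begin{equation}\label{almost}
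\frac{\varrho(r_2)}{r_2^2}\le4\,\frac{\varrho(r_1)}{r_1^2}\qquad\text{for }r_1\le r_2 .
\end{equation}
If $\Lambda=\infty$, then $\varrho(r)/r^2$ is unbounded near $0$ by Lemma \ref{mod}(iv). It tends to infinity by \eqref{almost}, and (ii) follows from (i).

Let $\Lambda<\infty$. Then $\Lambda>0$, since $cr^2\le\varrho(r)\le2\Lambda r^2$, and the upper limit is at most $\Lambda$ by Theorem \ref{logthm}. Let $v$ be a Lebesgue point of $\Delta L$, and choose $S$ in Step 1 with $S|v|\le1/8$. As $a\to0^+$,
\[
\Omega_v'(a)=a\,\E\Delta L(v+aZ)=a\big(\Delta L(v)+o(1)\big).
\]
Hence $\Omega_v(r)-\Omega_v(a)=\frac12(\Delta L(v)+o(1))(r^2-a^2)$ as $r\to0$, uniformly for $a\in[0,r]$. By \eqref{logint} and \eqref{key}, the lower limit is at least $\Delta L(v)$. This holds for almost every $v$.
\end{proof}

\begin{cor}\label{classif}
The three equivalences in \eqref{r4} hold. Moreover, if $H$ is strictly convex on $\overline B_R$, then $\|u_\eps-u\|_{L^\infty(Q_T)}=o(\sqrt\eps)$ for every Lipschitz source.
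\end{cor}

\begin{proof}
Theorem \ref{converse}(i) with $r=\sqrt\eps$ gives $\mathcal E(\eps)\ge c\varrho(\sqrt\eps)$. By Lemma \ref{mod}(iv), this proves the first two implications from left to right. The converse of the second is Theorem \ref{power}. The third equivalence follows from Theorem \ref{converse}(ii) and Lemma \ref{mod}(iv).

If $H$ is strictly convex on $\overline B_R$, then $\omega_L(r)=o(r)$. Theorem \ref{general} and dominated convergence give
\[
\limsup_{\eps\to0}\eps^{-1/2}\|u_\eps-u\|_\infty\le C\|Df\|_\infty\sqrt\sigma\qquad\text{for every }\sigma>0,
\]
uniformly with respect to $u_T$. It remains to let $\sigma\to0$.
\end{proof}

\begin{rem}[General moduli of convexity]\label{gap}
Let $\mathcal S(\eps)$ be the supremum of $\eps\varrho(r)r^{-2}\log(1+r^2/\eps)$ over $\sqrt\eps\le r\le1/|\log\eps|$. For every convex $H$ and small $\eps$,
\[
c\,\mathcal S(\eps)\le\mathcal E(\eps)\le C\,\mathcal S(\eps)\log|\log\eps| .
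\]
The first inequality is Theorem \ref{converse}(i). For the second, Theorem \ref{general} with $\sigma=T$ gives $\mathcal E(\eps)\le C\eps\int_{\sqrt{\eps/T}}^\infty\varrho(r)r^{-3}\dd r$. The range $\sqrt\eps\le r\le1/|\log\eps|$ contributes at most
\[
C\mathcal S(\eps)\int_{\sqrt\eps}^1\frac{\dd r}{r\log(1+r^2/\eps)}\le C\mathcal S(\eps)\log|\log\eps| .
\]
The remaining values of $r$ contribute at most $C\mathcal S(\eps)$, by \eqref{almost} and Lemma \ref{mod}(ii). We have not determined the exact order of $\mathcal E(\eps)$ within this margin for an arbitrary $\varrho$.
\end{rem}

\section{Rate of convergence and regularity of the source}

We first check that the loss in Theorem \ref{power}(ii) really occurs.

\begin{prop}\label{rough}
Let $H(p)=|p|^\gamma/\gamma$ with $\gamma\ge2$, let $1\le s<q$, and let $u_T=0$. Let $f=f(x)$ be equal to $|x|^s$ near the origin, and smooth and positive elsewhere on $\T^n$. Then $\omega_f(r)\le Kr^s$, and $(u_\eps-u)(0,0)\ge c\,\eps^{\frac{qs}{q+s}}$ for small $\eps$.
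\end{prop}

\begin{proof}
The bound on $\omega_f$ holds because $f$ is Lipschitz, and of class $C^s$ if $s>1$. The constant curve in \eqref{V} gives $u(0,0)\le0$. Let $\ell=\eps^{q/(q+s)}$, so that $(\eps/\ell)^q=\ell^s$. Take a smooth $\chi\le0$ supported in $B_2$, with $\chi(y)=|y|^2-2$ in $B_1$. Consider the periodic extension from $[-\frac12,\frac12]^n$ of
\[
\phi(x,t)=\delta\ell^s\Big[T-t+\frac{\ell^2}{\eps}\chi(x/\ell)\Big].
\]
Since $(\ell^{s+1}/\eps)^\gamma=\ell^s$, we have
\[
-\partial_t\phi-\eps\Delta\phi+H(D\phi)=\ell^s\Big[\delta(1-\Delta\chi)+\frac{\delta^\gamma}\gamma|D\chi|^\gamma\Big](x/\ell).
\]
For a small fixed $\delta>0$, this is nonpositive in $B_\ell$ and at most $\ell^s$ everywhere. For small $\eps$ we have $f\ge\ell^s$ outside $B_\ell$. So $\phi$ is a subsolution of \eqref{visc}, and $u_\eps(0,0)\ge\delta\ell^s(T-2\ell^2/\eps)$. Finally, $\ell^2/\eps=\eps^{\frac{q-s}{q+s}}\to0$.
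\end{proof}

The same barrier applies for $0<s<1$ in the setting of Remark \ref{cont}. In the opposite direction, smoothness of the source does not improve \eqref{r1}.

\begin{thm}\label{smooth}
Let $H(p)=|p|^\gamma/\gamma$ with $\gamma>2$, and let $\alpha=\min\{1,\gamma-2\}$. There exist $f\in C^\infty(\overline Q_T)$ and $u_T\in C^{2,\alpha}(\T^n)$ such that
\[
(u-u_\eps)(0,0)\ge c\,\eps^{\frac{\gamma}{2(\gamma-1)}}\qquad\text{for all small }\eps .
\]
If $\gamma$ is an even integer, then $u_T\in C^\infty(\T^n)$.
\end{thm}

\begin{proof}
For this Hamiltonian, \eqref{V} also holds with the usual Lagrangian $L_0(v)=|v|^q/q$ in place of $L$, see \cite{Lio82,CS}. We denote by $J(\xi)$ the corresponding total cost of a curve with $\xi(0)=0$.

\medskip
\textit{Step 1 (The data).} Let $b\in C_c^\infty((T/2,T);\R^n)$ be small in $C^1$ and not identically zero. Set
\[
\mathcal H(p)=\int_0^TH(p+b(t))\dd t,\qquad G(y)=\max_{p\in\R^n}\{-p\cdot y-\mathcal H(p)\}.
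\]
The function $\mathcal H$ is superlinear and of class $C^{2,\alpha}_{\rm loc}$. Since $b$ is not constant, $D^2\mathcal H$ is positive definite everywhere. By the inverse function theorem, $G\in C^{2,\alpha}_{\rm loc}$. Both functions are smooth if $\gamma$ is even. As $b\to0$, $G$ tends to $T^{1-q}|y|^q/q$ locally uniformly.

Let $c_1=T^{1-q}4^{-q}/q$. Take $\Psi$ smooth and convex, with $\Psi(\lambda)=-\lambda$ for $\lambda\le c_1/4$ and $\Psi$ constant for $\lambda\ge c_1/2$. Then $\Psi(\lambda)\ge\max\{-\lambda,-c_1/2\}$. For small $b$, the function $\Psi(G)$ is constant on $[-\frac12,\frac12]^n\setminus B_{1/4}$, and we let $u_T$ be its periodic extension from the cube. Let $X$ be a smooth periodic vector field with $X(x)=x$ in $\overline B_{1/4}$, and put
\[
f(x,t)=-b'(t)\cdot X(x).
\]
We take $b$ so small that $T\|f\|_\infty\le c_1/2$.

\medskip
\textit{Step 2 (The first-order problem).} If $\xi$ leaves $\overline B_{1/4}$, then $\int_0^TL_0(\dot\xi)\dd t\ge c_1$ by Jensen's inequality, so $J(\xi)\ge0$. If it does not, then $\int_0^Tf(\xi,t)\dd t=\int_0^Tb\cdot\dot\xi\dd t$. For every $p$ we have
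\[
L_0(\dot\xi)+b\cdot\dot\xi\ge-p\cdot\dot\xi-H(p+b).
\]
Integrating and maximizing over $p$ gives $J(\xi)\ge(G+\Psi(G))(\xi(T))\ge0$. Hence $u(0,0)\ge0$.

If $p$ and $b$ are small, all these inequalities are equalities for the curve
\[
\xi_p(t)=-\int_0^tDH(p+b(t'))\dd t',
\]
so $J(\xi_p)=0$. We now fix $b$. On $[0,T/2]$ we have $f=0$, and $\xi_p$ is the segment from $0$ to $y=-\frac T2DH(p)$. Its cost there is $c_2|y|^q$, with $c_2=(T/2)^{1-q}/q$. These points $y$ fill a neighborhood of the origin, and the second half of $\xi_p$ is a competitor for $u(y,T/2)$. Therefore
\[
u(y,T/2)\le-c_2|y|^q\qquad\text{for small }|y|.
\]

\medskip
\textit{Step 3 (The viscous problem).} On $[0,T/2]$ we have $-\partial_tu_\eps-\eps\Delta u_\eps\le0$. Using \eqref{known}, Step 2 and the boundedness of $u$, we obtain
\[
u_\eps(0,0)\le\E u_\eps\big(\sqrt{\eps T}Z,T/2\big)\le\E u\big(\sqrt{\eps T}Z,T/2\big)+C\eps\le-c_2\,\E|Z|^q\,(\eps T)^{q/2}+C'\eps .
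\]
Since $q<2$, the proof is complete.
\end{proof}

In this example the source moves the momenta away from the degenerate point $p=0$ before time $T$, and this is what makes $u_T$ regular. Our last result shows that no such example exists without a source. The auxiliary Hamiltonian in the proof is modeled on the convex extension formula of \cite{ALM}.

\begin{thm}\label{nosource}
Let $H\in C^{1,1}_{\rm loc}(\R^n)$ be convex, $f=0$ and $u_T\in C^{1,1}(\T^n)$. Then
\[
\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps|\log\eps|\qquad\text{for }0<\eps\le1/2 .
\]
\end{thm}

\begin{proof}
By \eqref{known} only the bound from below is needed. Fix $(x,\tau)$ with $S=T-\tau>0$, and let
\[
F(v)=\frac{u(x,\tau)-u_T(x+Sv)}S .
\]
Then $F\le L$ by \eqref{V}, and $DF$ is $N$-Lipschitz with $N=1+T\|D^2u_T\|_\infty$. We shall replace $H$ by a larger, uniformly convex Hamiltonian without lowering $u(x,\tau)$.

\medskip
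\textit{Step 1.} There is $\mu>0$ such that, for $p,\bar p\in\overline B_R$,
\begin{equation}\label{coco}
H(\bar p)-H(p)-DH(p)\cdot(\bar p-p)\ge\mu|DH(\bar p)-DH(p)|^2 .
\end{equation}
Indeed, the left-hand side is a nonnegative function of $\bar p\in\R^n$, with gradient $DH(\bar p)-DH(p)$ Lipschitz on $B_{R+1}$. One short step of gradient descent from $\bar p$ gives \eqref{coco}.

Let $W=-DH(\overline B_R)$, and let $\nu$ be a probability measure on $W$ with mean $\bar w$. Let $\bar p$ attain the maximum in $L(\bar w)$. For $w=-DH(p)$, the left-hand side of \eqref{coco} equals $L(w)+\bar p\cdot w+H(\bar p)$. Integrating, we get
\begin{equation}\label{strong}
\int L\dd\nu-L(\bar w)\ge\mu\int|w+DH(\bar p)|^2\dd\nu\ge\mu\int|w-\bar w|^2\dd\nu .
\end{equation}

\medskip
\textit{Step 2.} Let $m=N+N^2/(2\mu)$, and define
\[
\widetilde H(p)=\max_{w\in W}\Big\{-p\cdot w-L(w)+\frac1{2m}|p+DF(w)|^2\Big\},\qquad \widetilde L(v)=\max_{p\in\R^n}\{-p\cdot v-\widetilde H(p)\}.
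\]
The function $\widetilde H-|p|^2/(2m)$ is convex, and the choice $w=-DH(p)$ shows that $\widetilde H\ge H$ on $\overline B_R$. We claim that $\widetilde L\ge F$.

Let $p$ attain the maximum in $\widetilde L(v)$, so that $-v\in\partial\widetilde H(p)$. Write $\zeta(w)=(p+DF(w))/m$. The subdifferential of a maximum is the convex hull of the active gradients. So there is a probability measure $\nu$, carried by the maximizers in $\widetilde H(p)$, such that $\int\zeta\dd\nu=\bar w-v$. It follows that
\[
\widetilde L(v)=\int\Big[p\cdot(w-v)+L(w)-\frac m2|\zeta|^2\Big]\dd\nu=\int\Big[L(w)-DF(w)\cdot\zeta+\frac m2|\zeta|^2\Big]\dd\nu .
\]
By \eqref{strong} and the inequalities of Young and Jensen,
\begin{align*}
\widetilde L(v)&\ge L(\bar w)+DF(\bar w)\cdot(v-\bar w)+\int\Big[\mu|w-\bar w|^2-N|w-\bar w||\zeta|+\frac m2|\zeta|^2\Big]\dd\nu\\
&\ge F(\bar w)+DF(\bar w)\cdot(v-\bar w)+\frac N2|v-\bar w|^2\ \ge\ F(v).
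\end{align*}

\medskip
\textit{Step 3.} Let $\tilde u_\eps$ and $\tilde u$ solve \eqref{visc} and \eqref{inv} with $\widetilde H$ in place of $H$. By the Hopf-Lax formula and Step 2,
\[
\tilde u(x,\tau)=\min_v\big\{S\widetilde L(v)+u_T(x+Sv)\big\}\ge u(x,\tau).
\]
Since $|D\tilde u_\eps|\le R$ and $\widetilde H\ge H$ on $\overline B_R$, comparison gives $u_\eps\ge\tilde u_\eps$. Theorem \ref{logthm} and Remark \ref{weaker}, applied to $\widetilde H$, now yield
\[
u_\eps(x,\tau)\ge u(x,\tau)-nm\,\eps|\log\eps|-C\eps,
\]
with $m$ and $C$ independent of $(x,\tau)$.
\end{proof}

\end{document}
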